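# Which networks always converge, and which always entrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie proved that bounded solutions of strongly cooperative tridiagonal systems converge. Smith proved that such systems entrain to periodic forcing. We determine all strongly connected signed interaction graphs for which these conclusions hold. Convergence is forced exactly by the sign-symmetric trees with at most one branch vertex, and every other graph supports a periodic orbit. Entrainment is forced exactly by the sign-symmetric paths, and every other graph supports arbitrary forced planar dynamics, including chaos.

## 1. The problem and the results

A *signed digraph* $G$ on $\{1,\dots,n\}$ is given by numbers $s_{ij}\in\{-1,0,1\}$, $i\ne j$. It has an arc $j\to i$ when $s_{ij}\neq0$. A *$G$-system* is an equation $\dot x=f(x)$, with $f$ of class $C^1$ on a product of open intervals, such that everywhere
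$$\operatorname{sgn}\frac{\partial f_i}{\partial x_j}=s_{ij}\qquad(i\ne j).$$
As in Smillie's theorem, the diagonal derivatives are unrestricted. A *periodic $G$-system* $\dot x=f(t,x)$ is defined likewise, with $f$ and $D_xf$ continuous and $1$-periodic in $t$. A solution is *bounded* if its forward orbit has compact closure in the domain. A periodic system *entrains* if every bounded solution approaches a $1$-periodic solution.

If $s_{ij}=s_{ji}$ for all $i\neq j$, we call $G$ *sign-symmetric* and regard it as undirected. A *branch vertex* has degree at least three. A *spider* is a tree with at most one branch vertex, that is, a hub with any number of legs of any lengths.

### Previously known results

- **Paths.** Sign-symmetric paths force convergence (Smillie [1]) and entrainment (Smith [2]). Margaliot and Sontag [3] derived both results under $C^1$ hypotheses from Schwarz's totally positive differential systems [4]. Their proof applies to any bounded solution in a convex domain. Fiedler and Gedeon [5] constructed a Lyapunov function, and Fang, Gyllenberg and Wang [6] treated recurrent forcing.
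- **Trees with special coupling.** Fiedler and Gedeon [7] proved convergence to the set of equilibria for additively coupled systems of neural network or Lotka–Volterra type.
- **Cycles.** Extensions of the sign-counting method give Poincaré–Bendixson theorems for cyclic structures [8, 9, 10].
- **General cooperative systems.** In the irreducible case almost every bounded solution approaches the set of equilibria (Hirsch [11]). On complete graphs the exceptional solutions can be arbitrarily complicated (Smale [12]).

As [3] explains, tridiagonal structure is necessary for the total positivity *method*. This leaves open whether it is necessary for the *conclusions*. The difficult case is that of sign-symmetric trees. Their Jacobians have real spectrum, so Hopf bifurcation is impossible, yet their variational equations are not totally positive unless the tree is a path.

### New results

**Theorem A.** *For a strongly connected signed digraph $G$, the following are equivalent.*

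1. *Every bounded solution of every $G$-system converges to an equilibrium.*
2. *No $C^\infty$ $G$-system on $\mathbb R^n$ has a nonconstant periodic solution.*
3. *$G$ is a sign-symmetric spider.*

Statement 1 assumes no additivity, no analyticity and no isolation of equilibria.

**Theorem B.** *Let $G$ be strongly connected and not a sign-symmetric path. Let $\Phi$ be the time-one map of any smooth, compactly supported, time-dependent vector field on $\mathbb R^2$. Then there are a $C^\infty$ periodic $G$-system on $\mathbb R^n$, with period map $P$, and a linear injection $\iota:\mathbb R^2\to\mathbb R^n$ such that $P\circ\iota=\iota\circ\Phi$.*

For example, $\Phi$ may rotate a disc through any angle or contain a horseshoe. Together with Smith's theorem, this shows that **a strongly connected graph forces entrainment if and only if it is a sign-symmetric path.**

**Corollary C.** *An arbitrary signed digraph supports a nonconstant periodic orbit if and only if some strong component is not a sign-symmetric spider. If all strong components are sign-symmetric spiders, every bounded recurrent solution is constant.*

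To my knowledge, the convergence theorem for spiders other than paths, the oscillators on all remaining trees, and the resulting classifications are new. The literature is cited from memory.

On a sign-symmetric tree, substitutions $x_i\mapsto\pm x_i$ make all edges positive. We always make these substitutions.

## 2. Two linear lemmas

For $z=(z_0,\dots,z_{m+1})$ and $0\le k\le m+1$, put
$$S_k(z)=\sum_{j=k}^m\operatorname{sgn}(z_jz_{j+1}).$$
Call $z$ *$k$-regular* if $z_k\ne0$ and if $z_{j-1}z_{j+1}<0$ whenever $k<j\le m$ and $z_j=0$. Near such a vector, the two terms containing a vanishing interior entry cancel. This gives:

**(R)** If $z$ is $k$-regular, then $S_k(z')=S_k(z'')$ for all $z',z''$ sufficiently near $z$ with $\operatorname{sgn}z'_{m+1}=\operatorname{sgn}z''_{m+1}$.

The first lemma is the classical variation diminishing property with boundary entries; compare [1, 2, 9].

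**Lemma 1.** *Let $z(t)$ be continuous on an open interval, with $z_k$ nowhere zero and $z_{m+1}$ constant. Suppose*
$$\dot z_j=\alpha_jz_{j-1}+\beta_jz_j+\gamma_jz_{j+1}\qquad(k<j\le m),\tag{1}$$
*with continuous coefficients and $\alpha_j,\gamma_j>0$. Then $S_k(z(t))$ is nondecreasing. Across each time at which $z$ is not $k$-regular, it jumps by at least $2$. In particular, there are finitely many such times.*

*Proof.* Fix $t_0$ and put $\tau=t-t_0$. Consider only indices $j\ge k$, and discard the index $m+1$ if $z_{m+1}=0$. Let $d_j$ be the distance from $j$ to the nearest index whose entry is nonzero at $t_0$. If $d_j\ge1$, then
$$z_j(t)=\int_{t_0}^t e^{\int_s^t\beta_j}\,(\alpha_jz_{j-1}+\gamma_jz_{j+1})(s)\,ds .$$
Induction on $r$ gives $z_j=O(|\tau|^{\min(r,d_j)})$. Induction on $d_j$ then gives $z_j=a_j\tau^{d_j}+o(|\tau|^{d_j})$. For $d_j\geq 1$, the number $a_j$ is a positive combination of the $a_i$ over the neighbours $i$ with $d_i=d_j-1$.

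Hence $a_j$ has the sign of the nearest nonzero entry, unless $j$ is midway between nearest entries of opposite signs. In that case $z_{j-1}$ and $z_{j+1}$ have opposite signs for small $\tau\neq0$, so the two terms containing $z_j$ cancel.

For small $\tau\ne0$, the terms of $S_k$ involving a given maximal block of zeros of $z(t_0)$ therefore have the following sum. At $\tau=0$ their sum is zero.

| Block | Sum |
|---|---|
| length $r$, next to the discarded entry | $r\operatorname{sgn}\tau$ |
| length $2r$, between nonzero entries | $2r\operatorname{sgn}\tau+c$, with fixed $c=\pm1$ |
| length $2r-1$, between equal signs | $2r\operatorname{sgn}\tau$ |
| length $2r-1$, between opposite signs | $(2r-2)\operatorname{sgn}\tau$ |

Each sum is nondecreasing near $\tau=0$. It jumps by at least $2$ unless the block is a single zero between opposite signs. All other terms are locally constant. ∎

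**Lemma 2.** *Let $J_0,P,Q$ be matrices such that $Pe^{tJ_0}v\equiv0$ implies $Qe^{tJ_0}v\equiv0$. There is a constant $C$ with the following property. If $\dot z=J(t)z$ and $\|J(t)-J_0\|\le\varepsilon$ on an interval $I$ of length at least $1$, then*
$$\int_I|Qz|\le C\int_I|Pz|+C\varepsilon\int_I|z|.$$

*Proof.* The seminorm $v\mapsto\int_0^1|Qe^{tJ_0}v|\,dt$ vanishes on the kernel of the corresponding seminorm for $P$. In finite dimensions it is therefore bounded by a multiple of that seminorm. On $[0,1]$, variation of constants gives $|z(t)-e^{tJ_0}z(0)|\le C\varepsilon\int_0^1|z|$. This proves the claim for unit intervals. Now cover $I$ by unit subintervals with overlap at most two. ∎

## 3. Convergence on spiders

We prove that statement 3 of Theorem A implies statement 1. Instead of counting sign changes of $\dot x$, we compare each leg separately with a two-parameter family of stationary profiles.

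Let $x(t)$ be a bounded solution. Its omega-limit set $\Omega$ is compact, connected and invariant.

We may assume that the domain is $\mathbb R^n$, that $Df$ is bounded, and that the derivatives along edges have a positive lower bound. To arrange this, choose smooth maps $\pi_j$ from $\mathbb R$ into compact subintervals of the coordinate intervals, with $0\le\pi_j'\le1$, equal to the identity on the range of $x_j(t)$. Replace $f_i$ by
$$f_i(\pi_1(x_1),\dots,\pi_n(x_n))+\sum_{j\sim i}(x_j-\pi_j(x_j)).$$
The given solution is unchanged.

Write $u$ for the hub coordinate; on a path, choose any vertex as the hub. Number each leg $y^i$ outward from the hub. Then
$$\dot u=f_0(u,y^1_1,\dots,y^d_1).$$
When discussing one leg, of length $m$, we omit its superscript and write
$$\dot y_j=g_j(y_{j-1},y_j,y_{j+1})\quad(1\le j\le m),\qquad y_0=u,\quad y_{m+1}\equiv0.$$
Here the dummy variable $y_{m+1}$ has been added to the right side of the last equation. Every $g_j$ is thus increasing and onto in its third argument.

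A *profile* is a vector $c=(c_0,\dots,c_{m+1})$ satisfying
$$g_j(c_{j-1},c_j,c_{j+1})=0\qquad(1\le j\le m).$$
We do not require $c_{m+1}=0$. Every pair $(c_0,c_1)$ determines a unique profile, with $C^1$ dependence. By the mean value formula, $z=y(t)-c$ satisfies (1) and has constant last entry. The following observation will be used twice:

**(D)** If $u(t)<c_0$, $y_1(t)=c_1$ and $g_1(c_0,y_1(t),y_2(t))<0$, then $y(t)-c$ begins with the signs $(-,0,-)$. It is therefore not $0$-regular.

### Step 1. The hub converges

Suppose not. Let $M=\limsup u(t)$, and choose $p\in\Omega$ with hub coordinate less than $M$. Choose $\delta,\eta>0$ so that the solution $\bar x$ starting at $p$ satisfies $\bar u\le M-2\eta$ on $[0,\delta]$.

There are times $a_k<b_k$, with $a_k\to\infty$, such that
$$x(a_k)\to p,\qquad x(b_k)\to p,\qquad M_k:=\max_{[a_k,b_k+\delta]}u\to M .$$
For large $k$ we have $u<M-\eta$ on $[a_k,a_k+\delta]\cup[b_k,b_k+\delta]$. So the maximum is attained in $I_k=(a_k+\delta,b_k)$, and $u$ is not constant on $I_k$.

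We claim that for some leg and some $t_k\in I_k$,
$$g_1(M_k,y_1(t_k),y_2(t_k))<0.\tag{2}$$
Otherwise, with $\zeta=u-M_k\le0$, every leg satisfies $\dot y_1\ge C\zeta$ on $I_k$. Differentiating the hub equation gives
$$\ddot\zeta-(\partial_uf_0)\dot\zeta-C'\zeta\ge0$$
for a constant $C'\geq0$. By the one-dimensional strong maximum principle, a nonpositive solution of this inequality with an interior zero vanishes identically. This contradiction proves (2).

Pass to a subsequence on which the leg is fixed. Choose $c^k_0\in(M_k,M_k+1/k)$ so that (2) still holds with $c_0^k$ in place of $M_k$. Put $c_1^k=y_1(t_k)$, and let $c^k$ be the resulting profile. By (D) and Lemma 1, for every $s\in(0,\delta)$,
$$S_0(y(b_k+s)-c^k)\ge S_0(y(a_k+s)-c^k)+2.\tag{3}$$

Along a further subsequence, $c^k$ converges to a profile $c$ with $c_0=M$. By Lemma 1 we can choose $s\in(0,\delta)$ for which $\bar y(s)-c$ is $0$-regular. Both vectors in (3) converge to this vector, and they have the same last entry. This contradicts (R).

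Thus $u$ converges. After a translation, $u(t)\to0$.

### Step 2. The set $\Omega$ consists of equilibria

Suppose that $g_1(0,q_1,q_2)<0$ on some leg at a point $q\in\Omega$. Choose $c_0>0$ with $g_1(c_0,q_1,q_2)<0$, and put $c_1=q_1$. The flow crosses the hyperplane $y_1=q_1$ transversally at $q$. Hence there are $t_k\to\infty$ with $x(t_k)\to q$ and $y_1(t_k)=q_1$.

By (D), the vector $y(t_k)-c$ is not $0$-regular for large $k$. Since $u<c_0$ eventually, this contradicts Lemma 1. The case $g_1(0,q_1,q_2)>0$ is symmetric.

Along a solution in $\Omega$, therefore, $y_0$ and $y_1$ are constant. The equations $g_1=0$, $g_2=0,\dots$ successively force $y_2,y_3,\dots$ to be constant.

### Step 3. An averaged sign count

It remains to exclude drift along a continuum of equilibria. For each leg, let $c(\theta)$ be the profile with $(c_0,c_1)=(0,\theta)$. Let $\Theta$ be the set of values of $y_1$ on $\Omega$. This is a compact interval, possibly a point. By Step 2, the projection of $\Omega$ to this leg is $c(\Theta)$, and $c_{m+1}=0$ on $\Theta$.

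Fix a compact interval $\Lambda$ containing all values of $y_1(t)$, and define
$$E(y)=\frac12\int_\Lambda S_1(y-c(\theta))\,d\theta\qquad(y_{m+1}=0).$$

**Claim 1.** *$E(y(t))$ converges as $t\to\infty$.*

Consider the continuous difference quotient
$$Q(\theta',\theta)=\frac{c(\theta')-c(\theta)}{\theta'-\theta},\qquad Q(\theta,\theta)=c'(\theta).$$
It satisfies $Q_1=1$ and a recurrence $\alpha_jQ_{j-1}+\beta_jQ_j+\gamma_jQ_{j+1}=0$ with $\alpha_j,\gamma_j>0$. So no two consecutive entries vanish, and $Q$ is $1$-regular. By (R) and dominated convergence, $E$ is continuous at every point of $c(\Theta)$.

For fixed $\theta$, the sign of $Q_{m+1}(\theta',\theta)$ is independent of $\theta'\in\Theta$, because $c_{m+1}$ vanishes on $\Theta$. By (R), $S_1(Q(\theta',\theta))$ is constant in $\theta'\in\Theta$. For $\theta'\ne\theta$ it equals $S_1(c(\theta')-c(\theta))$. Thus $E$ is constant on $c(\Theta)$, and Claim 1 follows.

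Now put $\sigma(t)=1$ if $g_1(0,y_1,y_2)\,\dot y_1>0$, and $\sigma(t)=-1$ otherwise. We have $\dot y_1=g_1(0,y_1,y_2)+\alpha(t)u$ with $0<\alpha\le C$. When $\sigma=-1$, this gives $\dot y_1^2\le\alpha u\dot y_1$. Hence
$$\sigma=-1\quad\Longrightarrow\quad \operatorname{sgn}(u)\,\dot y_1=|\dot y_1|\le C|u|.\tag{4}$$

**Claim 2.** *For $0<a<b$, let $N(\theta)=\#\{t\in(a,b):y_m(t)=c_m(\theta)\}$. Then*
$$E(y(b))-E(y(a))\ \ge\ \int_a^b\sigma|\dot y_1|\,dt+\int_\Theta N(\theta)\,d\theta.\tag{5}$$

Put $z=y-c(\theta)$. By Sard's theorem, for almost every $\theta$ the function $z_1$ has finitely many zeros in $[a,b]$, all simple and interior. Fix such a $\theta$. There are three cases.

- Where $z_1\ne0$, the count $S_1$ is nondecreasing by Lemma 1.
- At a zero of $z_1$ with $\sigma=1$, we have $z_2\dot z_1>0$. So $\operatorname{sgn}(z_1z_2)$ jumps by $2$, while $S_2$ is nondecreasing. Thus $S_1$ jumps by at least $2$.
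- At a zero with $\sigma=-1$, we have $z_0\dot z_1>0$ by (4). So $\operatorname{sgn}(z_0z_1)$ jumps by $2$, while $S_0$ is nondecreasing. Thus $S_1$ jumps by at least $-2$.

If $\theta\in\Theta$, then $z_{m+1}=0$. At any zero of $z_m$, Lemma 1 then supplies an additional $2$, in each of the three cases. Therefore
$$\tfrac12\big[S_1(z(b))-S_1(z(a))\big]\ge\sum_{t\in(a,b):\,y_1(t)=\theta}\sigma(t)+\mathbf 1_\Theta(\theta)N(\theta).$$
Integrating in $\theta$ and using the one-dimensional area formula proves (5).

**Claim 3.** *Put $\varphi(t)=f_0(0,y_1^1(t),\dots,y_1^d(t))$. Then $\varphi(t)\to0$, and*
$$\int_a^b\operatorname{sgn}(u)\,\dot\varphi\,dt\le|\varphi(a)|+|\varphi(b)|.\tag{6}$$

The limit follows from Step 2. At zeros of $u$ we have $\varphi=\dot u$. Let $(s,t)$ be a component of $\{u>0\}\cap(a,b)$. Then $\varphi(s)\ge0$ unless $s=a$, and $\varphi(t)\le0$ unless $t=b$. Components of $\{u<0\}$ are symmetric. Summing over all components proves (6).

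### Step 4. The set $\Omega$ is a point

Suppose not. Then $\Theta$ has nonempty interior for some leg, which we call *distinguished*. Choose $e\in\Omega$ whose coordinate $\theta^*=y_1$ on that leg is interior to $\Theta$. Since $c'_{m+1}(\theta^*)=0$ and no two consecutive entries of $c'$ vanish, $c_m'(\theta^*)\ne0$. So $c_m(\Theta)$ contains a neighbourhood of the tip coordinate $y_m$ of $e$.

Let $B$ be a closed ball of radius $\rho$ about $e$, so small that $\Omega\not\subset B$ and $y_m\in c_m(\Theta)$ throughout $B$. Put
$$\varepsilon=\sup_B\|Df-Df(e)\|.$$
Choose $a_k\to\infty$ with $x(a_k)\to e$, and let $b_k$ be the first later time at which $x$ reaches $\partial B$. Since $e$ is an equilibrium, $b_k-a_k\to\infty$. Write $\|\cdot\|_1$ for the $L^1$ norm on $[a_k,b_k]$. Then
$$L_k:=\|\dot x\|_1\ge\rho-o(1).\tag{7}$$
Call a quantity *negligible* if it is at most $C\varepsilon L_k+o(1)$ as $k\to\infty$, with $C$ independent of $k$ and of small $\rho$. We show that $L_k$ is itself negligible.

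**(i)** By (4), $\operatorname{sgn}(u)\dot y_1\ge-\sigma|\dot y_1|$ everywhere. Claims 1 and 2 therefore give, on every leg,
$$\int_{a_k}^{b_k}\operatorname{sgn}(u)\,\dot y_1\,dt\ge\int_\Theta N(\theta)\,d\theta-o(1).$$
On the distinguished leg, the area formula gives $\|\dot y_m\|_1\le\max_\Theta|c_m'|\int_\Theta N$. Moreover,
$$\dot\varphi=\sum_i w_i\dot y_1^i+O(\varepsilon|\dot x|),\qquad w_i=\frac{\partial f_0}{\partial y_1^i}(e)>0 .$$
Sum over the legs with weights $w_i$ and use (6). It follows that $\|\dot y_m\|_1$ is negligible on the distinguished leg.

**(ii)** If a solution of $\dot z=Df(e)z$ vanishes identically at the tip of a leg, it vanishes successively along that leg and at the hub. Apply Lemma 2 to $z=\dot x$. Then $\|\dot u\|_1$ is negligible, and so is every $\|\dot y_j\|_1$ on the distinguished leg.

**(iii)** At a fixed time in $[a_k,b_k]$, choose $\theta\in\Theta$ with $c_m(\theta)=y_m$ on the distinguished leg. The vector $z=y-c(\theta)$ satisfies $z_m=z_{m+1}=0$ and
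$$\dot y_j=\alpha_jz_{j-1}+\beta_jz_j+\gamma_jz_{j+1}\qquad(1\le j\le m).$$
Solving backward gives $|u|=|z_0|\le C\sum_{j=1}^m|\dot y_j|$. So $\|u\|_1$ is negligible.

**(iv)** On every leg, (4), (5) and Claim 1 give
$$\|\dot y_1\|_1=\int\sigma|\dot y_1|+2\int_{\{\sigma=-1\}}|\dot y_1|\le o(1)+C\|u\|_1 .$$
So every $\|\dot y^i_1\|_1$ is negligible.

**(v)** A solution of $\dot z=Df(e)z$ that vanishes identically at the hub and at all its neighbours is zero. By Lemma 2, $L_k$ is negligible.

Choose $\rho$ so small that $C\varepsilon<1/2$. Then $L_k\to0$, contradicting (7). Hence $x(t)$ converges to an equilibrium. ∎

## 4. Every tree with two branch vertices supports an oscillation

Let $p,y$ be smooth functions on $\mathbb R/T\mathbb Z$. Say that *$p$ leads $y$* if the following hold.

- **(L1)** $y$ has a unique maximum point $t_+$ and a unique minimum point $t_-$. Both $\ddot y$ and $\dot p$ are negative at $t_+$ and positive at $t_-$.
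- **(L2)** Let $U$ be the open arc from $t_-$ to $t_+$, and $D$ the open arc from $t_+$ to $t_-$. If $t\in U$, $s\in D$ and $y(t)=y(s)$, then $p(t)>p(s)$.

For example, $\cos$ leads $\sin$. It is essential that $y$ need not be monotone on $U$ or $D$. The use of the orientation of an input–output loop is related to Angeli's work [13].

Leading is preserved by $p\mapsto\alpha p+\beta y$ with $\alpha>0$. It is also open in $C^2$. Indeed, (L1) is open. Violations of (L2) by perturbations tending to zero could accumulate only at $t=s=t_\pm$, where the strict monotonicity of $p$ excludes them.

The first branch vertex will produce a leading pair. The second will turn that pair into a closed feedback loop.

### 4.1. Producing a leading pair

We use a standard controllability fact; compare [14].

**Lemma 3.** *Let $\dot q=V(q,\xi)$ be a smooth planar control system, and let $O$ be open and connected. Suppose that at every $q\in O$ the vectors $V(q,\xi)$, $|\xi|<R$, positively span $\mathbb R^2$. Then any $q_0\in O$ can be steered to any $q_1\in O$, within $O$, by a smooth control with $|\xi|<R$. Its germs at the two ends may be prescribed, subject to this bound.*

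*Proof.* Fix $q$ and finitely many control values whose vectors positively span at $q$. Write $z\in\mathbb R^2$ as a nonnegative combination of the two angularly adjacent vectors. Following the fields in a fixed order, for these times, leads to $q+z+O(|z|^2)$, continuously in $z$. By Brouwer's theorem, a neighbourhood of $q$ is reachable. The same holds in reverse time. By connectedness, piecewise constant controls join any two points within $O$.

From $q_0$, first follow two independent fields for short positive times $\tau_1,\tau_2$. Then steer to $q_1$. The endpoint is a local diffeomorphism as a function of $(\tau_1,\tau_2)$. Insert smooth transitions of duration $\eta$ between consecutive control values, and between them and the prescribed germs. As $\eta\to0$, the new endpoint map converges uniformly to the old one. By degree, it still takes the value $q_1$, and the trajectory stays in $O$. ∎

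**Lemma 4.** *Let $h(\xi)=\xi+\xi^3$. There are $\kappa\in(0,1)$ and smooth functions $u,v_1,v_2$, with a common period, such that*
$$\dot v_1=h(u-v_1),\qquad \dot v_2=u+v_2,$$
*and $u$ leads $Y=-(1-\kappa)v_1-v_2$.*

*Proof.* Regard $\xi=u-v_1$ as a control. The velocity of $(v_1,v_2)$ is $(h(\xi),\xi+v_1+v_2)$. Every nonzero linear functional of this vector is a polynomial of odd degree in $\xi$, so it takes negative values. By compactness, there is $R\ge4$ such that the velocities with $|\xi|<R$ positively span the plane whenever $|v_1+v_2|\le4$.

Put $X=\kappa v_1$. Then $v_1+v_2=X-Y$, and
$$\dot X=\kappa h(\xi),\qquad \dot Y=Y-X-\xi-(1-\kappa)h(\xi),\qquad \kappa u=X+\kappa\xi.\tag{8}$$
We construct a closed trajectory from two caps and two connecting arcs.

The top cap is the graph $Y=\psi(X)=1-(X-3)^2$, $|X-3|\le\frac12$. System (8) follows this graph when
$$\xi+(1-\kappa+\kappa\psi'(X))\,h(\xi)=\psi(X)-X .$$
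For small $\kappa\ge0$, this equation has a unique smooth solution $\xi=\Xi(X,\kappa)$ near the cap, with $-4<\Xi<0$. Fix $\kappa>0$ so small that $1+\kappa\,\partial_X\Xi>0$ on the cap and $\kappa R<1/5$. The cap is then traversed from $(\frac72,\frac34)$ to $(\frac52,\frac34)$, with $\dot u<0$. At its vertex, $\ddot Y<0$.

System (8) is odd. Reflection through the origin gives a bottom cap, traversed from $(-\frac72,-\frac34)$ to $(-\frac52,-\frac34)$, with $\dot u>0$.

Put $Z=X-4Y$, and consider the convex open sets
$$O_\pm=\{\,1/5<\pm Z<1,\ |Y|<4/5\,\}.$$
On them $|X-Y|<4$. By Lemma 3, join the end of the bottom cap to the start of the top cap within $O_+$. Likewise, join the end of the top cap to the start of the bottom cap within $O_-$. This gives a smooth periodic trajectory with $|\xi|<R$, and $(u,Y)$ satisfies (L1).

At levels $|Y|\ge4/5$, condition (L2) follows from the monotonicity of $u$ on the caps.

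At levels $|Y|<4/5$, we have $Z>1/5$ on $U$ and $Z<-1/5$ on $D$. On the connecting arcs this holds by construction. On the top cap it follows from
$$Z=(X-3)-(4Y-3),\qquad |X-3|>2/5,\qquad 0\le4Y-3<1/5,$$
and the bottom cap is symmetric. For $t\in U$ and $s\in D$ at the same such level, (8) gives
$$\kappa(u(t)-u(s))>2/5-2\kappa R>0.$$
This proves (L2). ∎

### 4.2. A branch can imitate a leaf

A *driven system* on a rooted tree is a smooth system with that tree as its graph, all edges positive, and an input that enters only the root equation, with positive derivative.

**Lemma 5.** *Let $u,v$ be smooth and $T$-periodic, with $\dot v=g(v,u)$, where $g$ is smooth and $\partial_ug\ge0$. On any rooted tree there are driven systems with input $u$, indexed by small $\delta>0$, that have $T$-periodic solutions whose root coordinates tend to $v$ in every $C^r$ as $\delta\to0$.*

*Proof.* Let the root be $0$, and let $K$ exceed the number of vertices. Use
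$$\dot x_0=g(x_0,u)+\mu+\delta\Big(u+\sum_{j\sim0}x_j\Big),\qquad \dot x_i=-Kx_i+\sum_{j\sim i}x_j\quad(i\ne0).$$
The matrix $A$ of the non-root subsystem is Hurwitz. So for $\delta=\mu=0$ there is a $T$-periodic solution with $x_0=v$.

Fix $x_0(0)=v(0)$. Regard $x(T)-x(0)=0$ as an equation for $\mu$ and the other initial values. At $\delta=0$ its Jacobian is block triangular. The diagonal blocks are $\partial x_0(T)/\partial\mu>0$ and $e^{TA}-I$, both invertible. The implicit function theorem and smooth dependence on parameters finish the proof. ∎

### 4.3. Closing the loop

**Lemma 6.** *Suppose that $p$ leads $y$, and let $s\ge2$ rooted trees be given. They carry driven systems with input $y$ and $T$-periodic solutions whose root coordinates $w_1,\dots,w_s$ satisfy*
$$\dot y=F(y,p,w_1,\dots,w_s).$$
*Here $F$ is smooth on $\mathbb R^{s+2}$, with $\partial_pF>0$ and all $\partial_{w_j}F>0$.*

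*Proof.* Write $y_\pm=y(t_\pm)$. Choose $\eta>0$ so small that $\{y\ge y_+-2\eta\}$ is an arc on which $\ddot y,\dot p<0$, and $\{y\le y_-+2\eta\}$ is an arc on which $\ddot y,\dot p>0$. The set $\{y_-+\eta\le y\le y_+-\eta\}$ consists of two closed arcs $U'\subset U$ and $D'\subset D$.

Choose smooth nondecreasing functions $h_1,h_2$ with
$$h_1=1\text{ on }[y_-+\eta,\infty),\qquad h_2=-1\text{ on }(-\infty,y_+-\eta],\qquad \int_0^Th_i(y(t))\,dt=0.$$
Let $w_i^0$ be periodic primitives of $h_i(y(t))$. Their sum is constant on $U'$ and on $D'$. In passing from $U'$ to $D'$ it increases by $\int_0^T(1+h_2(y))\,dt=T$. Normalize the two constants to be $0$ and $T$. Put $w_j^0=0$ for $j\ge3$.

Apply Lemma 5 to these functions, taking $g=0$ for $j\geq3$. Let $w_j$ be the root coordinates, and put $W=\sum_jw_j$. For small $\delta$, we have $\dot w_1>1/2$ on $U'\cup D'$, and $W$ is $C^1$-close to $0$ on $U'$ and to $T$ on $D'$. So there are smooth functions $\rho_U,\rho_D$ on $\mathbb R$ such that
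$$W=\rho_U(w_1)\text{ on }U',\qquad W=\rho_D(w_1)\text{ on }D',$$
$$|\rho_U'|,\,|\rho_D'|\le\tfrac12,\qquad \rho_D-\rho_U\ge T/2 .$$
There are also smooth compactly supported functions $H_U,H_D$ such that $\dot y-p$ equals $H_U(w_1)$ on $U'$ and $H_D(w_1)$ on $D'$.

As in Smale's construction [12], we add a large multiple of a function that vanishes on the curve:
$$F_*(p,w)=p+H_*(w_1)+K\big(W-\rho_*(w_1)\big),\qquad *\in\{U,D\}.$$
For large $K$, both functions have all partial derivatives positive, and $F_U>F_D$ everywhere. They equal $\dot y$ along $U'$ and $D'$ respectively.

We now construct $F$ locally in $y$. Consider a level in $[y_-+2\eta,y_+-2\eta]$. By (L2) and compactness, it has a neighbourhood $I\subset(y_-+\eta,y_+-\eta)$ for which there is a smooth nondecreasing $\chi:\mathbb R\to[0,1]$ with $\chi(p)=1$ on $U\cap y^{-1}(I)$ and $\chi(p)=0$ on $D\cap y^{-1}(I)$. The function
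$$F_D+\chi(p)(F_U-F_D)$$
has positive partial derivatives and equals $\dot y$ whenever $y(t)\in I$.

On the top arc $\{y\ge y_+-2\eta\}$, both $\dot y$ and $p+\lambda W$ have negative derivative for small $\lambda>0$. Hence $\dot y=H(p+\lambda W)$ there, for a smooth $H$ with $H'>0$ on $\mathbb R$. Use this function for $y\in(y_+-2\eta,\infty)$. The bottom is treated in the same way.

Finally, patch these functions by a partition of unity in $y$ alone. This preserves the equality with $\dot y$ and the positivity of the derivatives in $p$ and $w$. ∎

### 4.4. Assembly

Let a tree have at least two branch vertices. Choose two at minimal distance $\ell$. Denote the coordinates along the path between them by $p_0,\dots,p_\ell$. The interior vertices of this path have degree two. Each end has at least two further neighbours, and each such neighbour is the root of a branch.

Take $p_0=u$ from Lemma 4. Apply Lemma 5 to the branches at $p_0$. Let their root coordinates $\tilde v_j$ approximate $v_1,v_2,0,\dots,0$. Define periodic functions $p_1,\dots,p_\ell$ successively by
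$$\delta\dot p_0=\ell p_1-(\ell-1)p_0+(1-\kappa)\tilde v_1+\sum_{j\ge2}\tilde v_j,$$
$$\delta\dot p_j=p_{j-1}-2p_j+p_{j+1}\qquad(1\le j<\ell).$$
Read as differential equations for $p_0,\dots,p_{\ell-1}$, these have exactly the required positive couplings. As $\delta\to0$,
$$p_j\to(1-j/\ell)\,u+(j/\ell)\,Y\quad\text{in every }C^r.$$
By invariance and openness of leading, $p_{\ell-1}$ leads $p_\ell$ for small $\delta$. Fix such a $\delta$. Lemma 6 supplies the equations for $p_\ell$ and its branches.

The result is a smooth autonomous system on $\mathbb R^n$, with exactly the given tree as its graph, that has a nonconstant periodic solution. ∎

## 5. Proofs of Theorem A and Corollary C

**Lemma 7.** *Suppose that $G$ is strongly connected and is not a sign-symmetric tree. Then some real matrix with off-diagonal signs $s_{ij}$ has the eigenvalue $\mathrm i$, with an eigenvector $b$ having no zero entry.*

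*Proof.* Every arc lies on a directed cycle. If all directed cycles were $2$-cycles with equal signs, $G$ would be a sign-symmetric tree. So there is a cycle of length $k\ge3$, or a $2$-cycle with opposite signs. Its signed matrix has characteristic polynomial $\lambda^k\pm1$ or $\lambda^2+1$, and hence a simple eigenvalue $\lambda$ with positive imaginary part.

For every other vertex, add the last arc of a shortest path from the cycle, with weight equal to its sign. This adds only zero eigenvalues. The eigenvector extends by $b_j=\pm b_{\mathrm{parent}(j)}/\lambda\ne0$. Give the remaining arcs small weights of the correct signs. A simple nonreal eigenvalue, with an eigenvector having no zero entry, persists. Subtract a real multiple of the identity and rescale. ∎

**Proof of Theorem A.** Section 3 proves that 3 implies 1, and clearly 1 implies 2. Suppose that 3 fails. If $G$ is a sign-symmetric tree, Section 4 gives a periodic orbit. Otherwise, Lemma 7 gives a linear system with the periodic solution $\operatorname{Re}(e^{\mathrm it}b)$. ∎

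**Proof of Corollary C.** Suppose that all strong components are sign-symmetric spiders. Let $x$ be a bounded solution with $x(t_k)\to x(0)$ for some $t_k\to\infty$. Order the components so that arcs between them point forward. The first component converges to an equilibrium by Theorem A, so by recurrence it is constant. The next component then solves an autonomous system, and induction shows that $x$ is constant.

Conversely, suppose that a component $K$ is not a sign-symmetric spider. Give it a system with a periodic orbit, and add $\sum_{j\notin K}s_{ij}x_j$ to its $i$th equation. For $i\notin K$, use $\dot x_i=-nx_i+\sum_{j\ne i}s_{ij}x_j$.

Set to zero all coordinates not reachable from $K$. These include every outside vertex with an arc into $K$, so the orbit in $K$ is unaffected. The remaining coordinates form a Hurwitz linear system with periodic input, which has a solution of the same period. ∎

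## 6. Proof of Theorem B

Let $N_i=\{i\}\cup\{j:s_{ij}\ne0\}$. We first construct a smooth, real, $2\pi$-periodic matrix $A(t)$ with off-diagonal signs $s_{ij}$, and a complex $2\pi$-periodic solution of $\dot z=A(t)z$, such that:

**(F)** On some time interval, for every $i$, the numbers $z_j(t)$, $j\in N_i$, span $\mathbb C$ over $\mathbb R$.

**Case 1: $G$ is not a sign-symmetric tree.** Take the matrix of Lemma 7 and $z=e^{\mathrm it}b$. The $i$th equation shows that the span in (F) contains both $z_i\ne0$ and $\mathrm iz_i$.

**Case 2: $G$ is a sign-symmetric tree with a vertex $0$ of degree $d\ge3$.** Let the branches at $0$ have roots $r_k$ and graph Laplacians $\mathcal L_k$. Put $\omega_k=e^{2\pi\mathrm ik/d}$. On branch $k$, use
$$\dot z^{(k)}=-\eta\mathcal L_kz^{(k)}+z_0e_{r_k}.$$
With $z_0=\varepsilon e^{\mathrm it}$, this has the solution
$$z_j=\omega_k+\varepsilon b_je^{\mathrm it},\qquad b=(\mathrm i I+\eta\mathcal L_k)^{-1}e_{r_k}.$$
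The Neumann series gives $|b_j|\sim\eta^{\operatorname{dist}(j,r_k)}$ as $\eta\to0$. Fix $\eta>0$ so small that $b_j\ne b_l$ for adjacent vertices of a branch.

Since $\sum_k\omega_k=0$ and $\omega_1,\omega_2$ form a real basis, for small $\varepsilon>0$ we can write
$$\dot z_0=\sum_k a_k(t)z_{r_k},\qquad a_k(t)=1+O(\varepsilon)>0,$$
with smooth real periodic $a_k$. This is the equation at vertex $0$.

For an edge $jl$ within branch $k$,
$$\operatorname{Im}(\bar z_jz_l)=\varepsilon\operatorname{Im}\big(\bar\omega_k(b_l-b_j)e^{\mathrm it}\big)+\text{const}.$$
Similarly, $\operatorname{Im}(\bar z_{r_k}z_0)=\varepsilon\operatorname{Im}(\bar\omega_ke^{\mathrm it})+\text{const}$. All these functions have finitely many zeros per period, which proves (F).

**Inserting the planar dynamics.** Let $L(t)$ be the real $n\times2$ matrix with rows $L_i=(\operatorname{Re}z_i,\operatorname{Im}z_i)$. It solves $\dot L=AL$ and so has rank two at all times. By (F), on some compact interval $I\subset(0,2\pi)$ there are smooth left inverses $R_i(t)$ of $L(t)$ such that $R_i(t)x$ depends only on the coordinates in $N_i$. Extend them periodically to $I+2\pi\mathbb Z$.

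Let $V_0(s,\xi)$, $0\le s\le1$, generate $\Phi$. Choose a smooth $2\pi$-periodic function $\chi\ge0$, supported in the interior of $I+2\pi\mathbb Z$, with integral $1$ per period. For an integer $N$, put
$$s(t)=\frac1N\int_0^t\chi,\qquad V(t,\xi)=\dot s(t)V_0(s(t),\xi)\qquad(0\le t\le2\pi N).$$
Extend $V$ with period $2\pi N$. Its period map is $\Phi$. Define
$$f_i(t,x)=(A(t)x)_i+L_i(t)\,V(t,R_i(t)x),$$
where the second term is zero outside $I+2\pi\mathbb Z$.

That term depends only on the coordinates in $N_i$, and its $x$-derivative is uniformly $O(1/N)$. For large $N$, the system therefore has exactly the graph $G$. Whenever $\dot\xi=V(t,\xi)$, the function $x=L(t)\xi(t)$ is a solution. Hence the period map satisfies
$$P(L(0)\xi)=L(0)\Phi(\xi).$$
Rescale time to make the period $1$, and take $\iota=L(0)$. ∎

## 7. Scope of the results

**Compact state spaces.** The counterexamples also occur on compact convex invariant sets, the setting of [3]. Add to each $f_i$ a function of $x_i$ that vanishes on the relevant bounded set and points strongly inward on the faces of a larger cube. This does not change the graph.

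**Stability.** The periodic orbits of Section 4 are not attracting, since cooperative systems have no attracting cycles [11]. Like Smillie's theorem, Theorem A concerns all bounded solutions.

**Strong connectivity.** It cannot be dropped from the convergence statement. Let $g$ be $C^1$ with $g'>0$ and
$$g(x)=x+\frac{x\cos\log\log(1/|x|)}{\log(1/|x|)}\quad\text{for small }x\neq0.$$
The system $\dot x_1=-x_1^2$, $\dot x_2=g(x_1)+x_3$, $\dot x_3=x_3^2$ has, for large $t$, the bounded nonconvergent solution $(1/t,\ \sin\log\log t,\ -1/t)$. Its Jacobian is tridiagonal with nonnegative off-diagonal entries. So the extension to totally nonnegative systems discussed in [3] does require additional hypotheses.
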